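\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Speh}{\mathrm{Speh}}
\newcommand{\Sh}{\mathrm{Sh}}

\begin{document}

\title[Hodge numbers with $h^{m,m}=1$]{The construction problem for Hodge numbers of even weight with $h^{m,m}=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which Hodge numbers of weight $2m$ occur for smooth complex projective varieties when $h^{m,m}$ takes its smallest possible value $1$. For every $m$ we find an integer $N>0$ such that the remaining Hodge numbers can be arbitrary multiples of $N$ in an explicit cone of full dimension. This cone contains all sequences that increase from the middle outwards. Our varieties are built from compact ball quotients of dimension $2a-1$ whose primitive cohomology in positive degrees below the middle has only the types $(a,0)$ and $(0,a)$. We combine them by an equivariant projective join, which creates no additional classes of type $(p,p)$ below the middle degree.
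\end{abstract}

\maketitle

\section{Introduction}

The Hodge numbers of a smooth connected complex projective variety $X$ in a fixed weight $k\le 2\dim X$ satisfy
\[ h^{p,q}(X)=h^{q,p}(X),\qquad h^{m,m}(X)\ge 1\ \text{ if } k=2m. \]
Simpson raised the problem of deciding whether they are subject to further restrictions \cite{Sim04}. We begin with some terminology and the known results.

\begin{dfn}
A \emph{Hodge vector of weight $k$} is a collection $(h^{p,q})_{p+q=k}$ of non-negative integers satisfying the two conditions above. It is \emph{realized} by $X$ if $h^{p,q}(X)=h^{p,q}$ whenever $p+q=k$.
\end{dfn}

Arapura showed that every Hodge vector belongs to a sub-Hodge structure of the cohomology of a power of an elliptic curve \cite{Ara16}. Paulsen and Schreieder realized all Hodge diamonds modulo any given integer \cite{PS19}. For the exact values, the main result is due to Schreieder:

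\begin{theo}[{\cite[Theorems 1 and 15]{Sch15}}]\label{schreieder}
Every Hodge vector of odd weight or of weight $2$ is realized by a smooth projective variety. The same holds in weight $2m$ provided that
\[ h^{m,m}\ \ge\ m\left\lfloor \frac{m+3}{2}\right\rfloor+\left\lfloor \frac m2\right\rfloor^2 . \]
\end{theo}

This paper concerns the opposite extreme $h^{m,m}=1$. If $\dim X\ge 2m$, the hard Lefschetz theorem then forces $h^{j,j}(X)=1$ for all $j\le m$. In particular, $X$ has Picard number one. So it cannot be a product, a blow-up, or a resolution of a singular projective variety, and the usual ways of adjusting Hodge numbers are not available. Our main result is the following.

\begin{theo}\label{main}
For every $m\ge 1$ there exists an integer $N=N(m)>0$ with the following property. Let $x_1,\dots,x_m$ be non-negative multiples of $N$ such that
\begin{equation}\label{cone}
x_1+\dots+x_k\ \le\ x_{m-k+1}+\dots+x_m\qquad (1\le k\le m/2).
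\end{equation}
Then the Hodge vector
\[ (x_m,\dots,x_1,\,1,\,x_1,\dots,x_m) \]
of weight $2m$ is realized by a smooth projective variety of dimension $2m+1$.
\end{theo}

\begin{rem}
The inequalities \eqref{cone} hold whenever $x_1\le\dots\le x_m$. Hence, in each even weight, the realizable vectors have lower density at least $1/(m!\,N^m)$ among all Hodge vectors with $h^{m,m}=1$, ordered by their largest entry. By blowing up points, one can replace the middle entry $1$ by any positive integer.
\end{rem}

\begin{rem}
Theorem \ref{main} does not solve Simpson's problem completely. We do not compute $N$, and we do not claim that the divisibility condition or the inequalities \eqref{cone} are necessary. Both come from our construction.
\end{rem}

\begin{ex}
In weight $8$ the conditions \eqref{cone} read $x_1\le x_4$ and $x_1+x_2\le x_3+x_4$. In every even weight we obtain the vectors
\[ (g,0,\dots,0,1,0,\dots,0,g)\quad\text{and}\quad (g,\dots,g,1,g,\dots,g) \]
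for all positive multiples $g$ of $N$.
\end{ex}

Our construction controls all Hodge numbers below the middle degree at once.

\begin{dfn}
Let $X$ be a smooth projective variety with an ample class $h$. For $k\le\dim X$ we identify the \emph{primitive cohomology} with the Hodge structure
\[ P^k(X):=H^k(X,\Q)/h\,H^{k-2}(X,\Q). \]
Its Hodge numbers $b^{p,q}(X)=h^{p,q}(X)-h^{p-1,q-1}(X)$ do not depend on $h$.
\end{dfn}

\begin{theo}\label{diamond}
For every $d\ge3$ there exists an integer $N>0$ with the following property. Let $b^{p,q}$ be non-negative multiples of $N$, indexed by the pairs with $p>d/2$, $q\ge0$ and $p+q<d$, such that
\[ b^{k,0}\ \ge \sum_{p+q=k,\ q>0} b^{p,q}\qquad (d/2<k<d). \]
Then there is a smooth projective variety $X$ of dimension $d$ with $b^{p,q}(X)=b^{q,p}(X)=b^{p,q}$ for these pairs, whose other primitive Hodge numbers in the degrees $0<k<d$ vanish.
\end{theo}

The building blocks are the following ball quotients. We write $\mu_4$ for the group of fourth roots of unity.

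\begin{theo}\label{ball}
For every $a\ge2$ there is a smooth connected compact ball quotient $X_a$ of dimension $2a-1$ with an action of $\mu_4$ such that
\begin{itemize}
\item[{\rm (i)}] $P^k(X_a)=0$ for $0<k<2a-1$, $k\ne a$;
\item[{\rm (ii)}] $P^a(X_a)$ has only the Hodge types $(a,0)$ and $(0,a)$;
\item[{\rm (iii)}] $P^a(X_a)\otimes\C$ contains a faithful character of $\mu_4$ and does not contain the trivial one.
\end{itemize}
\end{theo}

\begin{rem}
The $X_a$ are components of the simple Shimura varieties of Kottwitz \cite{Kot92}. Clozel showed that the degrees and Hodge types of their primitive cohomology are governed by the divisors of $2a$ \cite{Clo93}, and Section~\ref{sec-ball} follows his method. What we add is a choice of level at one prime, which removes the unwanted divisors and provides the action in (iii).

The join construction in Section~\ref{sec-join} is a variant of the Godeaux--Serre construction \cite{Ser58}. The tensor product with forms on elliptic curves used there is modelled on van Geemen's half twists \cite{vG01}. Invariants of finite groups acting on products of curves are also the basic tool of \cite{Sch15}.
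\end{rem}

\section{Cohomology of simple Shimura varieties}\label{sec-review}

Fix $a\ge 2$ and put $n:=2a$. Let $E:=\Q(\sqrt{-3})$, with complex conjugation $c$. We set $\Sigma:=\{7\}$ if $a$ is even and $\Sigma:=\{7,31\}$ if $a$ is odd. The primes $7$ and $31$ split in $E$, are inert in $\Q(i)$, and are congruent to $-1$ modulo $8$.

Let $B$ be the central division algebra of degree $n$ over $E$ with invariants $1/n$ and $-1/n$ at the two places above each prime in $\Sigma$, and split elsewhere. We have $|\Sigma|\equiv 1+n/2 \pmod 2$. So by \cite[Section I.7]{HT01} there is an involution $\#$ of the second kind on $B$ whose unitary similitude group $G/\Q$ has signature $(1,n-1)$ and is quasi-split at all primes that do not split in $E$. (Our $B$ is denoted $B^{\rm op}$ there.) If $p=ww^c$ splits in $E$, then
\[ G(\Q_p)\cong B_w^\times\times\Q_p^\times . \]

For a sufficiently small compact open subgroup $K\subset G(\A^\infty)$, the Shimura variety $\Sh_K$ is smooth and projective of dimension $n-1$ over $E$. Its complex components are ball quotients. We polarize it by the canonical class, which is ample and compatible with the action of $G(\A^\infty)$. Since $G^{\rm der}$ is simply connected, an element of $G^{\rm der}(\A^\infty)$ that normalizes $K$ preserves every component \cite[Section 2]{Del71}.

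Fix a prime $\lambda$ and an isomorphism $\overline{\Q}_\lambda\cong\C$. By Matsushima's formula,
\begin{equation}\label{matsushima}
H^i(\Sh_K,\overline{\Q}_\lambda)=\bigoplus_\pi \pi^K\otimes R^i(\pi).
\end{equation}
Here $\pi$ runs over the finite parts of the automorphic representations of $G(\A)$ that are cohomological at infinity, and $R^i(\pi)$ is a representation of ${\rm Gal}(\overline E/E)$. Cohomology is always taken with trivial coefficients. We say that $\pi$ \emph{occurs} if $R^i(\pi)\ne0$ for some $i$.

For a supercuspidal representation $\rho$ of a $p$-adic group $\GL_r$, we denote by $\St(\rho,s)$ the generalized Steinberg representation of $\GL_{rs}$. For a local supercuspidal or global cuspidal representation $\sigma$, we put
\[ \Speh(\sigma,s):=\sigma|\cdot|^{(s-1)/2}\boxplus\sigma|\cdot|^{(s-3)/2}\boxplus\dots\boxplus\sigma|\cdot|^{(1-s)/2}. \]
The discrete spectrum of $\GL_n(\A_E)$ consists of the representations $\Speh(\sigma,b)$, where $b$ divides $n$ and $\sigma$ is cuspidal on $\GL_{n/b}(\A_E)$ \cite{MW89}. The pair $(\sigma,b)$ is unique. If $\sigma$ is unitary, its local components are unitary and generic, so the real exponents in their Langlands data lie in the open interval $(-\frac12,\frac12)$ \cite{Tad86}.

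We now recall the five results that we need.

\begin{theo}[{\cite[Theorem VI.1.1]{HT01}, \cite{Bad08}}]\label{JL}
There is an injection $\Pi\mapsto\JL(\Pi)$ from the irreducible automorphic representations of $(B\otimes\A)^\times$ to the discrete spectrum of $\GL_n(\A_E)$ that preserves central characters and the components at places where $B$ splits. If $B$ ramifies at $y$ and $\Pi_y$ has local Jacquet--Langlands transfer $\St(\rho,s)$, then $\JL(\Pi)_y$ is $\St(\rho,s)$ or $\Speh(\rho,s)$. Every discrete representation that has one of these two forms at each such place lies in the image.
\end{theo}

We call $\Pi$ \emph{conjugate self-dual} if $\JL(\Pi)^c\cong\JL(\Pi)^\vee$. By injectivity, this is the condition $\Pi^\#\cong\Pi$ of \cite{HT01}. The next theorem goes back to Clozel and Labesse.

\begin{theo}[{\cite[Theorems VI.2.1 and VI.2.9]{HT01}}]\label{BC}
\mbox{}
\begin{itemize}
\item[{\rm (i)}] Every $\pi$ that occurs has a base change $(\psi,\Pi)$. Here $\psi$ is a Hecke character of $E$ of finite order, and $\Pi$ is a conjugate self-dual automorphic representation of $(B\otimes\A)^\times$ with central character $\psi^c/\psi$ and with $\Pi_\infty$ cohomological. At every split prime $p=ww^c$, the representation $\pi_p$ is the tensor product of $\Pi_w$ and a local component of $\psi$.
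\item[{\rm (ii)}] Conversely, let $\Pi$ be conjugate self-dual with trivial central character and with $\Pi_\infty$ cohomological. Then $(1,\Pi)$ is the base change of some $\pi$ that occurs.
\end{itemize}
\end{theo}

\begin{theo}[{\cite[Theorem 1]{Kot92}}]\label{Kott}
Let $\pi$ occur, with base change $(\psi,\Pi)$. There are a rational number $\kappa$ and a Hecke character $u$ of $E$ of finite order such that, for almost all places $w$ above split primes $p$ and all $j\ge1$,
\[ \sum_i(-1)^i\,{\rm tr}\big({\rm Frob}_w^j\mid R^i(\pi)\big)=\kappa\sum_{\nu=1}^n\big(p^{(n-1)/2}u(w)\alpha_\nu\big)^j, \]
where $\alpha_1,\dots,\alpha_n$ are the Satake parameters of $\Pi_w$.
\end{theo}

Depending on normalizations, $\Pi$ must be replaced by $\Pi^\vee$ in this formula. This has no effect on our arguments.

The \emph{exponents} of a representation of $\GL_r(\C)$ with Langlands parameter $\bigoplus_j z^{t_j}\bar z^{t'_j}$ are the numbers $t_j$.

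\begin{theo}[{\cite[Theorem VII.1.9]{HT01}}]\label{Gal}
Let $\sigma$ be a cuspidal representation of $\GL_2(\A_E)$ with $\sigma^c\cong\sigma^\vee$ that is supercuspidal at some finite place. Assume that $\sigma_\infty$ has distinct exponents $t_1,t_2\in\frac12+\Z$. Then there is a $\lambda$-adic representation $r(\sigma)$ of ${\rm Gal}(\overline E/E)$ whose Frobenius eigenvalues at almost all places $w$ above split primes $p$ are $p^{1/2}$ times the Satake parameters of $\sigma_w$. For each embedding $E\to\overline{\Q}_\lambda$ it has two Hodge--Tate weights, which differ by $|t_1-t_2|$.
\end{theo}

Finally, let $D$ be a central division algebra of degree $n$ over $\Q_\ell$, with maximal order $\OO_D$ and residue field $\F_{\ell^n}$. An irreducible representation of $D^\times$ has \emph{level zero} if $\OO_D^\times$ acts through $\F_{\ell^n}^\times$. The characters of $\F_{\ell^n}^\times$ that appear then form one orbit $\{\theta,\theta^\ell,\dots,\theta^{\ell^{r-1}}\}$ of some length $r$. Moreover, $\theta$ is the composition of the norm with a character $\theta_r$ of $\F_{\ell^r}^\times$.

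\begin{theo}[{\cite{SZ03}}]\label{zero}
The local Jacquet--Langlands correspondence matches the level zero representations of $D^\times$ having this orbit with the representations $\St(\rho,n/r)$, where $\rho$ is a level zero supercuspidal representation of $\GL_r(\Q_\ell)$ attached to $\theta_r$.
\end{theo}

\section{Ball quotients with few primitive classes}\label{sec-ball}

We keep the notation of Section~\ref{sec-review}. Fix a place $y$ of $E$ above $7$ and put $D:=B_y$, so that $G(\Q_7)=D^\times\times\Q_7^\times$. Since $n$ is even, $\F_{7^n}^\times$ has a cyclic quotient of order $8$.

\begin{dfn}
Let $U\subset\OO_D^\times$ be the kernel of the projection onto this quotient. We put $K_7:=U\times\Z_7^\times$ and consider the levels $K=K^7K_7$, where $K^7$ is a sufficiently small compact open subgroup away from $7$. We identify the subgroup of squares in $\OO_D^\times/U$ with $\mu_4$.
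\end{dfn}

The elements of $\F_{7^n}^\times$ of norm one over $\F_7$ are the sixth powers, and their image in $\OO_D^\times/U$ is $\mu_4$. They lift to roots of unity in $D$ of reduced norm one, that is, to elements of $G^{\rm der}(\Q_7)$. Therefore $\mu_4$ acts on every component of $\Sh_K$.

\begin{prop}\label{cases}
Let $\pi$ occur, with base change $(\psi,\Pi)$, and assume that $\pi_7^{K_7}\neq0$. Write $\JL(\Pi)=\Speh(\sigma,b)$. Then $b\in\{1,a,n\}$. If $b=a$, then $\sigma_y$ is supercuspidal and $\mu_4$ has no non-zero invariant vector in $\pi_7^{K_7}$.
\end{prop}

\begin{proof}
The group $U$ is normal in $D^\times$, so it acts trivially on $\Pi_y$. Thus $\Pi_y$ has level zero, and its orbit consists of characters $\theta$ with $\theta^8=1$. Since $\theta^7=\theta^{-1}$, the length of the orbit is $r=1$ if $\theta^2=1$, and $r=2$ otherwise. In the second case, $\theta$ and $\theta^{-1}$ are non-trivial on $\mu_4$.

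By Theorems \ref{zero} and \ref{JL}, the representation $\JL(\Pi)_y$ is $\St(\rho,n/r)$ or $\Speh(\rho,n/r)$, with $\rho$ supercuspidal on $\GL_r(\Q_7)$. On the other hand, its Langlands parameter is a direct sum of $b$ twists of the parameter of $\sigma_y$. The parameter of $\St(\rho,n/r)$ is indecomposable, so $b=1$ in the first case.

In the second case, the Langlands data of $\sigma_y$ are twists of $\rho$ by powers of $|\cdot|$ whose exponents differ by non-zero integers. The central character of $\Pi$ has finite order, so $\sigma$ is unitary and these exponents lie in an open interval of length one. Hence $\sigma_y$ is a single twist of $\rho$, and $b=n/r$.
\end{proof}

\begin{prop}\label{degrees}
Let $\pi$ occur, with base change $(\psi,\Pi)$ and $\JL(\Pi)=\Speh(\sigma,b)$. Then $\pi$ contributes to the primitive cohomology in degree $n-b$ and in no other degree.
\end{prop}

\begin{proof}
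Choose a place $w$ of good reduction, above a split prime $p$, to which Theorem \ref{Kott} applies. The Satake parameters of $\Pi_w$ are the numbers $p^t\beta$, where $\beta$ is a Satake parameter of $\sigma_w$ and $t=\frac{1-b}2,\frac{3-b}2,\dots,\frac{b-1}2$. The formula in Theorem \ref{Kott} holds for all $j\ge 1$, so it is an equality of virtual multisets of eigenvalues.

The eigenvalues on $R^i(\pi)$ have absolute value $p^{i/2}$ \cite{Del74}, so there is no cancellation between different degrees. It follows that $\kappa\ne0$ and that each number
\[ p^{(n-1)/2+t}\,u(w)\,\beta \]
is an eigenvalue in the degree $i=n-1+2t+2\log_p|\beta|$. Thus $2\log_p|\beta|$ is an integer. It lies in $(-1,1)$ because $\sigma$ is unitary and cuspidal, and so $|\beta|=1$. We obtain
\[ \dim R^i(\pi)=\begin{cases}|\kappa|\,n/b& \text{if } i=n-b,\ n-b+2,\ \dots,\ n+b-2,\\ 0&\text{otherwise.}\end{cases} \]
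The Lefschetz operator commutes with $G(\A^\infty)$. Hence the multiplicity of $\pi$ in the primitive cohomology of degree $i\le n-1$ is $\dim R^i(\pi)-\dim R^{i-2}(\pi)$, which proves the claim.
\end{proof}

We will use the following standard construction of Hecke characters twice. For an imaginary quadratic field $L$, we denote by $\eta_L$ the associated quadratic character of $\A^\times/\Q^\times$.

\begin{lem}\label{hecke}
Let $L$ be an imaginary quadratic field, $k$ an integer, and $\varepsilon$ a character of $\A^\times/\Q^\times$ of finite order with $\varepsilon_\infty(-1)=(-1)^k$. Let $S$ be a finite set of primes at which $\varepsilon$ is unramified. For $\ell\in S$, let $\theta_\ell$ be a character of $(\OO_L\otimes\Z_\ell)^\times$ that is trivial on $\Z_\ell^\times$. Then there is a unitary Hecke character of $L$ with archimedean component $(z/|z|)^k$ that extends $\varepsilon$ and all $\theta_\ell$.
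\end{lem}

\begin{proof}
Put $T:=S^1\times\prod_{\ell\in S}(\OO_L\otimes\Z_\ell)^\times\subset\A_L^\times$. The given characters of $T$ and $\A^\times$ agree on $T\cap\A^\times$, so they define a character of $T\A^\times$. Looking at a prime outside $S$, we see that $L^\times\cap T\A^\times=\Q^\times$, and the character is trivial on this group. It therefore descends to the image of $T\A^\times$ in $\A_L^\times/L^\times$. This image is closed because $T$ is compact. Hence the character extends.
\end{proof}

\begin{prop}\label{types}
For $K=K^7K_7$, the Hodge structure $P^a(\Sh_K)$ has only the types $(a,0)$ and $(0,a)$.
\end{prop}

\begin{proof}
By Proposition \ref{degrees}, the primitive cohomology of degree $a$ is the sum of the spaces $\pi^K\otimes R^a(\pi)$ in \eqref{matsushima} with $b=a$. Fix such a $\pi$ with $\pi^K\neq 0$. Then $\sigma$ is a cuspidal representation of $\GL_2(\A_E)$. It is conjugate self-dual by the uniqueness of $(\sigma,b)$, and supercuspidal at $y$ by Proposition \ref{cases}.

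Since $\Pi_\infty$ is cohomological, its exponents are $a-\frac12,a-\frac32,\dots,\frac12-a$. They form two strings of length $a$ centred at the exponents of $\sigma_\infty$, which are therefore $\pm a/2$. By Lemma \ref{hecke}, there is a unitary Hecke character $\xi$ of $E$ that extends $\eta_E^{a-1}$ and has $\xi_\infty=(z/|z|)^{a-1}$. It satisfies $\xi^c=\xi^{-1}$. So Theorem \ref{Gal} applies to $\sigma\otimes\xi$, whose exponents are $a-\frac12$ and $-\frac12$.

The Hecke character $|\cdot|^{(1-a)/2}u\,\xi^{-1}$ is algebraic. Let $\chi$ be the corresponding $\lambda$-adic character. By the proof of Proposition \ref{degrees}, the Frobenius eigenvalues on $R^a(\pi)$ are the numbers $p^{a/2}u(w)\beta$, each taken $|\kappa|$ times. The places above split primes have density one, so Chebotarev's theorem gives
\[ {\rm tr}\,R^a(\pi)=|\kappa|\cdot{\rm tr}\big(r(\sigma\otimes\xi)\otimes\chi\big). \]
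The two representations thus have the same irreducible constituents. Consequently $R^a(\pi)$ has two distinct Hodge--Tate weights, and they differ by $a$. All Hodge--Tate weights of $H^a(\Sh_K)$ lie between $0$ and $a$, so these two weights are $0$ and $a$. The claim now follows from the Hodge--Tate decomposition \cite{Fal88} in the degrees $a$ and $a-2$.
\end{proof}

\begin{prop}\label{exist}
If $K^7$ is small enough, then $P^a(\Sh_K)\otimes\C$ contains a faithful character of $\mu_4$.
\end{prop}

\begin{proof}
Let $L:=\Q(i)$. For $\ell\in\Sigma$, choose a character $\theta_\ell$ of order $8$ of $(\OO_L/\ell)^\times=\F_{\ell^2}^\times$. Since $8$ divides $\ell+1$, it is trivial on $\F_\ell^\times$, and it differs from its conjugate $\theta_\ell^{-1}$. Lemma \ref{hecke}, applied with $k=a$ and $\varepsilon=\eta_L\eta_E^{a+1}$, yields a Hecke character $\varphi$ of $L$.

The automorphic induction of $\varphi$ is a cuspidal representation of $\GL_2(\A)$ with central character $\varepsilon\eta_L=\eta_E^{a+1}$ \cite[Section 12]{JL70}. Its component at $\ell\in\Sigma$ is a level zero supercuspidal representation attached to $\theta_\ell$ \cite[Section 34]{BH06}. Let $\sigma$ be its base change to $E$ \cite{Lan80}. The primes in $\Sigma$ split in $E$, so $\sigma$ has the same supercuspidal components above them and is cuspidal. Moreover, $\sigma^c\cong\sigma$, and the central character of $\sigma$ is trivial. Hence $\sigma^c\cong\sigma^\vee$.

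By Theorem \ref{JL}, we have $\Speh(\sigma,a)=\JL(\Pi)$ for some conjugate self-dual $\Pi$ with trivial central character. The representation $\Pi_\infty$ is unitarily induced from the character
\[ (\det/|\det|)^{a}\otimes(\det/|\det|)^{-a} \]
of $\GL_a(\C)\times\GL_a(\C)$. This is the cohomological representation attached to the partition $n=a+a$ \cite{Enr79}. By Theorem \ref{BC}\,(ii), the pair $(1,\Pi)$ is the base change of some $\pi$ that occurs.

Theorem \ref{zero} shows that $\OO_D^\times$ acts on $\Pi_y$ through two characters of $\F_{7^n}^\times$ of order $8$. So $K_7$ acts trivially on $\pi_7=\Pi_y\otimes1$, and $\mu_4$ acts through faithful characters. For small $K^7$ we have $\pi^K\ne0$, and this space appears in $P^a(\Sh_K)\otimes\C$ by Proposition \ref{degrees}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
Choose $K$ as in Proposition \ref{exist}, and let $X_a$ be a component of $\Sh_K$ whose primitive cohomology of degree $a$ contains a faithful character of $\mu_4$. By Propositions \ref{cases} and \ref{degrees}, the primitive cohomology of $\Sh_K$ lies in the degrees $0$, $a$ and $2a-1$, and it has no $\mu_4$-invariants in degree $a$. This proves (i) and (iii). Statement (ii) follows from Proposition \ref{types}.
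\end{proof}

\section{Joins of polarized varieties}\label{sec-join}

The next construction replaces products and quotients in our setting. It merges the polarizations of all factors into a single class.

\begin{prop}\label{join}
Let $d\ge 2$, and let $Y=Y_1\sqcup\dots\sqcup Y_s$ be a disjoint union of smooth connected projective varieties of dimension at least $d$. Let a finite group $\Gamma$ act on $Y$, and polarize $Y$ by a $\Gamma$-linearized very ample line bundle $\mathcal L$. Then there is a smooth connected projective variety $X$ of dimension $d$ with isomorphisms of Hodge structures
\[ P^k(X)\cong\Big(\bigoplus_{k_1+\dots+k_s=k}P^{k_1}(Y_1)\otimes\dots\otimes P^{k_s}(Y_s)\Big)^\Gamma\qquad(k<d). \]
\end{prop}

\begin{proof}
Let $Z$ be a smooth projective variety with a very ample class $h$, and let $\widehat Z$ be the affine cone over $Z$ without its vertex. For $k\le\dim Z$, multiplication by $h$ is injective on $H^{k-1}(Z,\Q)$. So the Gysin sequence of $\widehat Z\to Z$ shows that pull-back induces an isomorphism of mixed Hodge structures
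\begin{equation}\label{gysin}
P^k(Z)\cong H^k(\widehat Z,\Q)\qquad(k\le\dim Z).
\end{equation}

Let $C_j\subset H^0(Y_j,\mathcal L)^\vee$ be the affine cone over $Y_j$, and let $W$ be the sum of $d+1$ copies of the regular representation of $\Gamma$. Denote by $W^\circ\subset W$ the set of non-zero vectors that are not eigenvectors of any element $\gamma\ne1$. Its complement has codimension at least $d+1$, so $H^k(W^\circ,\Q)=0$ for $0<k\le 2d$. Consider the projective join
\[ J:=\mathbb P(C_1\times\dots\times C_s\times W) \]
and its open subset $V:=\widehat V/\C^*$, where
\[ \widehat V:=\widehat Y_1\times\dots\times\widehat Y_s\times W^\circ . \]
The variety $V$ is smooth and connected, and $\Gamma$ acts freely on it. Since $\dim C_j\ge d+1$, the complement of $V$ in $J$ has codimension at least $d+1$.

Embed $J/\Gamma$ in a projective space, and let $X$ be a general linear section of dimension $d$. It is contained in $V/\Gamma$, and it is smooth by Bertini's theorem. By the Lefschetz theorem for general linear sections of smooth quasi-projective varieties \cite[Part II, Section 1.2]{GM88}, the pair $(V/\Gamma,X)$ is $d$-connected.

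Let $X'\subset V$ and $\widehat{X'}\subset\widehat V$ be the preimages of $X$. The map $\widehat V\to V/\Gamma$ is a fibre bundle, so the pair $(\widehat V,\widehat{X'})$ is $d$-connected as well. For $k<d$, restriction and \eqref{gysin} give $\Gamma$-equivariant isomorphisms of mixed Hodge structures
\[ H^k(\widehat V,\Q)\cong H^k(\widehat{X'},\Q)\cong P^k(X'). \]
By the K\"unneth formula and \eqref{gysin}, the left side is the direct sum in the statement. Finally, the hyperplane class of $X'$ descends to a rational ample class on $X=X'/\Gamma$, and therefore $P^k(X)=P^k(X')^\Gamma$.
\end{proof}

We use this to pass from the types $(a,0)$ and $(0,a)$ to mixed types. Write
\[ M:=P^a(X_a)\otimes\C=M_1\oplus M_2\oplus M_{-1}, \]
where $\zeta\in\mu_4$ acts on $M_j$ by $\zeta^j$, and put
\[ g_a:=\dim M^{a,0},\qquad e_a:=\dim M_1^{a,0}+\dim M_{-1}^{a,0}. \]
Complex conjugation exchanges $M_1^{a,0}$ and $M_{-1}^{0,a}$, and also $M_{-1}^{a,0}$ and $M_{1}^{0,a}$. So both numbers are positive by Theorem \ref{ball}.

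\begin{prop}\label{twist}
Let $a>d/2$ and $q\ge1$ with $a+q<d$. Then there is a smooth connected projective variety $Z_{a,q}$ of dimension $d$ whose only non-zero primitive Hodge numbers in the degrees $0<k<d$ are
\[ b^{a+q,0}=b^{a,q}=b^{q,a}=b^{0,a+q}=e_a. \]
\end{prop}

\begin{proof}
The monomial group $\Gamma:=\mu_4^d\rtimes S_d$ acts on the abelian variety $A:=(\C/\Z[i])^d$. Put
\[ \omega_j:=\tfrac i2\,dz_j\wedge d\bar z_j,\qquad\omega:=\omega_1+\dots+\omega_d,\qquad\Omega:=dz_1\wedge\dots\wedge dz_q . \]
The $\mu_4^d$-invariants in $H^*(A,\C)$ are spanned by the square-free monomials in the $\omega_j$. Hence $H^*(A,\C)^\Gamma=\C[\omega]$.

Let $\Gamma_0:=\mu_4^d\rtimes(S_q\times S_{d-q})$. It acts on $\Omega$ by a character $\delta:\Gamma_0\to\mu_4$, and we let it act on $X_a$ through $\delta$. We apply Proposition \ref{join} to
\[ Y:=A\ \sqcup\ (\Gamma\times_{\Gamma_0}X_a). \]
This is allowed because $\dim X_a=2a-1\ge d$. Any $\Gamma$-invariant polarization is proportional to $\omega$ on $A$. On each copy of $X_a$ it is proportional to the canonical class, since $h^{1,1}(X_a)=1$. Let $Z$ be the resulting variety.

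A product of two primitive classes of positive degree from copies of $X_a$ has degree at least $2a>d$. Moreover, $P^k(A)^\Gamma=0$ for $k>0$. So Theorem \ref{ball}\,(i) and Frobenius reciprocity give
\[ P^k(Z)\otimes\C\cong\big(P^{k-a}(A)\otimes M\big)^{\Gamma_0}\qquad(0<k<d). \]

We first compute the $\Gamma_0$-invariants in $H^*(A,\C)\otimes M$. An element $(\zeta_1,\dots,\zeta_d)\in\mu_4^d$ acts on $M_j$ by $(\zeta_1\cdots\zeta_q)^j$. In the characters of $\mu_4^d$ on $H^*(A,\C)$, each $\zeta_\nu$ has exponent $0$, $1$ or $-1$. Thus $M_2$ does not contribute, and the $\mu_4^d$-invariants are
\[ \C[\omega_{q+1},\dots,\omega_d]\cdot\big(\Omega\otimes M_{-1}\ \oplus\ \overline\Omega\otimes M_1\big). \]
The space in parentheses is fixed by all of $\Gamma_0$, by the definition of $\delta$. The $S_{d-q}$-invariants in the first factor are the polynomials in $\omega_{q+1}+\dots+\omega_d$. Since $\omega_j\Omega=\omega_j\overline\Omega=0$ for $j\le q$, we obtain
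\[ \big(H^*(A,\C)\otimes M\big)^{\Gamma_0}=\C[\omega]\cdot\big(\Omega\otimes M_{-1}\ \oplus\ \overline\Omega\otimes M_1\big). \]
Taking invariants is exact, so it commutes with passing to the cokernel of $\omega$. Hence the primitive cohomology of $Z$ in the degrees $0<k<d$ is $\Omega\otimes M_{-1}\oplus\overline\Omega\otimes M_1$. Its Hodge numbers are
\[ b^{a+q,0}=b^{0,a+q}=\dim M_{-1}^{a,0},\qquad b^{a,q}=b^{q,a}=\dim M_1^{a,0}. \]

If we let $\Gamma_0$ act on $X_a$ through $\delta^{-1}$ instead, we get a variety $Z'$ for which these two values are exchanged. We define $Z_{a,q}$ by applying Proposition \ref{join} to $Z\sqcup Z'$ with the trivial group. Since $2(a+q)>d$, the primitive Hodge numbers of $Z$ and $Z'$ in the degrees $0<k<d$ are simply added.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first prescribe the primitive Hodge numbers.

\begin{proof}[Proof of Theorem \ref{diamond}]
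Let $N$ be a positive common multiple of the numbers $g_a$ and $e_a$ for $d/2<a<d$. If all $b^{p,q}$ vanish, we take $X=\mathbb P^d$. Otherwise, let $Y$ be the disjoint union of $b^{p,q}/e_p$ copies of $Z_{p,q}$ for each given pair with $q>0$, and of
\[ \frac1{g_k}\Big(b^{k,0}-\sum_{p+q=k,\ q>0}b^{p,q}\Big) \]
copies of $X_k$ for each $k$ with $d/2<k<d$. By assumption, these multiplicities are non-negative integers.

Every component of $Y$ has dimension at least $d$ and has no primitive cohomology in the degrees $0<k\le d/2$. Let $X$ be obtained from Proposition \ref{join} with the trivial group. Products of two classes of positive degree then have degree greater than $d$, so
\[ P^k(X)\cong\bigoplus_jP^k(Y_j)\qquad(0<k<d). \]
By Theorem \ref{ball} and Proposition \ref{twist}, the right side has the required Hodge numbers.
\end{proof}

It remains to distribute a Hodge vector of weight $2m$ among the summands of the Lefschetz decomposition.

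\begin{proof}[Proof of Theorem \ref{main}]
Put $d:=2m+1$, and take $N$ from Theorem \ref{diamond}. We choose non-negative multiples $y_{j,l}$ of $N$, for $1\le j\le m/2$ and $m+1-j\le l\le m$, such that
\[ \sum_l y_{j,l}=x_j\quad(j\le m/2),\qquad\sum_jy_{j,l}\le x_l\quad(l>m/2). \]
This can be done successively for $j=1,2,\dots$. Indeed, the first $j-1$ steps use only indices $l>m+1-j$. So the total amount still available at step $j$ is
\[ (x_{m+1-j}+\dots+x_m)-(x_1+\dots+x_{j-1}), \]
which is at least $x_j$ by \eqref{cone}.

Now define
\[ b^{2l,0}:=x_l\quad(m/2<l\le m),\qquad b^{l+j,\,l-j}:=y_{j,l}, \]
and set all other $b^{p,q}$ equal to zero. In each case the first index is at least $m+1>d/2$, and the degree is $2l<d$. The inequalities of Theorem \ref{diamond} are exactly the inequalities $\sum_jy_{j,l}\le x_l$. Let $X$ be the variety given by that theorem.

By the Lefschetz decomposition, for $0\le j\le m$ we have
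\[ h^{m+j,m-j}(X)=\sum_{l=j}^{m}b^{l+j,\,l-j}(X). \]
For $j=0$ this sum is $b^{0,0}(X)=1$. For $1\le j\le m/2$ it is $\sum_ly_{j,l}=x_j$. For $j>m/2$ it is $b^{2j,0}=x_j$. Thus $X$ realizes the given Hodge vector.
\end{proof}

\end{document}
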